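\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Heteroclinic waves in an anharmonic Frenkel-Kontorova chain: a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A dislocation travelling through a Frenkel-Kontorova chain is described by a heteroclinic solution of an advance-delay
  equation. Buffoni, Schwetlick and Zimmer proved that such solutions exist for a class of smooth on-site potentials with
  anharmonic wells, by means of a global centre manifold. We give a short, self-contained proof of their theorem, under weaker
  assumptions and for an explicit range of speeds. We factorise the linear part into a harmonic oscillator and the inverse of an
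  averaging operator, solve a truncated problem by Schauder's theorem, and show that the solution is almost symmetric about each
  turning point of the oscillator. One reflection then removes the truncation, and two reflections give exponential convergence
  to a periodic wave train.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The chain of Frenkel and Kontorova~\cite{FK} is the classical one-dimensional model of a dislocation in a crystal. With unit
masses and spring constants, the displacement $\upsilon_j$ of atom $j\in\ZZ$ obeys
\begin{equation*}
  \ddot\upsilon_j=\upsilon_{j+1}-2\upsilon_j+\upsilon_{j-1}-g'(\upsilon_j),
\end{equation*}
where the on-site potential $g$ has several wells. The profile of a wave $\upsilon_j(t)=u(j-ct)$ with speed $c$ satisfies
\begin{equation}
  \label{eq:tw}
  c^2u''-\Delta_Du+g'(u)=0,\qquad \Delta_Du(x):=u(x+1)-2u(x)+u(x-1).
\end{equation}
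A moving dislocation is a solution which lies in one well near $-\infty$ and in the next one near $+\infty$.

Small solutions of~\eqref{eq:tw} in a single well were constructed by Iooss and Kirchg\"assner~\cite{IK}. Dislocations are not
small, and their analysis began with piecewise quadratic $g$, where the Fourier transform is available; see Atkinson and
Cabrera~\cite{AC} and Kresse and Truskinovsky~\cite{KT}. The delicate point there is to check that the candidate solution lies in
the wells in which it was assumed to lie. Kreiner and Zimmer~\cite{KZ} did this by Fourier estimates for $c^2\in[0.83,1]$, with
the parameters used below. Buffoni, Schwetlick and Zimmer extended the result first to harmonic wells joined by a short smooth
arc~\cite{BSZ17}, and then to slightly anharmonic wells~\cite{BSZ19}. The proof in~\cite{BSZ19}, which is the only one we know for
the anharmonic case, constructs and parametrises a global centre manifold. From it and from the wave of~\cite{KZ} a family of
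approximate solutions is built. A transversality condition selects a member of the family, and a fixed point argument corrects it.

Here we prove the theorem of~\cite{BSZ19} using only the theorems of Schauder and Arzel\`a-Ascoli. The obstacle is resonance. An
anharmonic well forces the linear part of~\eqref{eq:tw} on a whole half-line at nearly its own frequency, so the amplitude might
drift and the phase has to be adjusted. We do not prescribe either of them. We allow the solution to grow, which makes existence
easy, and afterwards use the symmetry $x\mapsto-x$ of the equation to show that its far field repeats what happens on one bounded
interval. The wave train is obtained at the very end, as a limit of translates.

Several ingredients are borrowed. Perturbing from the piecewise quadratic potential among odd functions, with Schauder's theorem,
is the strategy of~\cite{BSZ17,BSZ19}, and an $x$-dependent modification of the force occurs in~\cite{BSZ17}. Cut-offs and spaces
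of slowly growing functions are standard in centre manifold theory~\cite{VI,FS}. Writing $\Delta_D$ as the second derivative of a
convolution is common for Fermi-Pasta-Ulam chains, see for example~\cite{HMSZ}; the trigonometric variant~\eqref{eq:M} is the
identity behind Gautschi-type integrators~\cite{HL}. Our oscillator variable $z$ is, up to a factor, a coordinate of the centre
projection of~\cite{IK}; compare~\cite[Appendix~B]{BSZ19}. Finally, an orbit of a reversible flow with two points of symmetry is
periodic~\cite{De}, a fact applied on the centre manifold in~\cite{BSZ19}. What we add is the positivity argument of
Lemma~\ref{lem:u0}, which replaces the result of~\cite{KZ}, and the use of an approximate symmetry of the heteroclinic wave itself
(Lemma~\ref{lem:reflect}), which replaces the centre manifold and the transversality argument. As in~\cite{BSZ19}, the result is
perturbative, and we make no claim about the sinusoidal potential of~\cite{FK}.

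\section{Setting and main result}
\label{sec:setting}

As in~\cite{BSZ19}, let $g(u)=\frac\alpha2(u^2+1)-\alpha\psi(u)$, where $\psi'$ is close to the sign function, so that $g$ has two
wells near $\pm1$. Equation~\eqref{eq:tw} becomes
\begin{equation}
  \label{eq:main}
  Lu:=c^2u''-\Delta_Du+\alpha u=\alpha\psi'(u).
\end{equation}
The parameters are linked by
\begin{equation}
  \label{eq:alpha}
  k_0:=\frac\pi2,\qquad \alpha:=c^2k_0^2-2,
\end{equation}
so $L$ annihilates $\cos(k_0x)$ and $\sin(k_0x)$, which have period $4$. The potential has wells only if $\alpha>0$, that is, if
the speed $c$ exceeds $c_*:=2\sqrt2/\pi=0.9003\ldots$ All these speeds are covered by our result.

\begin{theorem}
  \label{theo:main}
  Let $C_0>0$ and $c_*<c_1\leq c_2$. There exist $\eps_0,\delta,\nu,C>0$ with the following property. Let $c\in[c_1,c_2]$, let
  $\alpha$ be given by~\eqref{eq:alpha}, let $0<\eps<\eps_0$, and let $\psi\in C^2(\RR)$ be an even function with
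  \begin{align}
    |\psi''(u)|&\leq2\eps^{-1} &&\text{for }|u|<\eps, \label{eq:inside}\\
    |\psi'(u)-\sgn(u)|\leq C_0\eps,\quad|\psi''(u)|&\leq C_0\eps &&\text{for }|u|\geq\eps. \label{eq:outside}
  \end{align}
  Then~\eqref{eq:main} has an odd solution $u\in C^2(\RR)$ such that the following holds.
  \begin{enumerate}
  \item \label{it:bounds} For $x\geq0$, we have $\delta\min\{x,1\}\leq u(x)\leq2-\delta$.
  \item \label{it:limit} There is a periodic solution $w$ of~\eqref{eq:main} with $\delta\leq w\leq2-\delta$ and
    \begin{equation*}
      |u^{(j)}(x)-w^{(j)}(x)|\leq Ce^{-\nu x}\qquad\text{for }x\geq1,\ j=0,1,2.
    \end{equation*}
  \item \label{it:shape} The wave train $w$ is not constant. It has a period $P$ with $|P-4|\leq C\sqrt\eps$, and its maximum and
    minimum are within $C\sqrt\eps$ of $1+\lambda$ and $1-\lambda$, where $\lambda:=(c^2k_0^2-2)/(c^2k_0^2-k_0)$.
  \end{enumerate}
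  In particular $u$ is heteroclinic: it approaches $w(x)$, in the right well, as $x\to+\infty$, and $-w(-x)$, in the left well, as
  $x\to-\infty$.
\end{theorem}

Theorem~2.1 of~\cite{BSZ19} asserts the existence of a heteroclinic solution for small $\eps$ and a range of speeds $c\leq1$ close
to $1$. Besides~\eqref{eq:inside} and~\eqref{eq:outside}, it assumes that $\psi$ is smooth, that $\psi'(\pm1)=\pm1$, and that the
derivatives of order three to five are $O(\eps)$ for $|u|\geq\eps$. It therefore follows by taking $[c_1,c_2]=[0.91,1]$. By
claim~\ref{it:bounds}, $g$ may be altered freely outside $[-2+\delta,2-\delta]$, for instance to make it periodic.

From now on, constants $C$ may vary between occurrences, but they depend only on $C_0$, $c_1$ and $c_2$. The same is true of all
smallness conditions on $\eps$. We set
\begin{equation*}
  q:=\frac{2}{c^2k_0^2}=\frac{c_*^2}{c^2},\qquad \nu:=\log\frac{c_1}{c_*}>0,\qquad\text{so that}\quad 0<q\leq e^{-2\nu}<1.
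\end{equation*}
We work in the Banach space $X$ of continuous functions $v\colon\RR\to\RR$ with
\begin{equation*}
  \|v\|:=\sup_{x\in\RR}e^{-\nu|x|}|v(x)|<\infty.
\end{equation*}
The proof has four steps.

\emph{Step 1: Factorisation.} A substitution $u=Kz$, with an averaging operator $K$, turns~\eqref{eq:main} into the forced
oscillator $k_0^{-2}z''+z=\psi'(Kz)$. For $\psi'=\sgn$ the solution is explicit (Section~\ref{sec:oscillator}).

\emph{Step 2: Truncation.} We modify the force so that it refers to the right well for $x>0$ and to the left well for $x<0$, and
solve the oscillator equation in $X$ with $z(0)=z'(0)=0$ (Section~\ref{sec:truncated}).

\emph{Step 3: Reflection.} The solution is almost symmetric about every zero of $z'$. Consequently it is close to a harmonic wave
on every distant interval of length $4$ (also Section~\ref{sec:truncated}).

\emph{Step 4: Conclusion.} Hence the modification of the force has no effect. The product of two reflections is a translation,
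which gives the period (Section~\ref{sec:existence}).

\section{Reduction to a forced oscillator}
\label{sec:oscillator}

Let $m(y):=\frac{k_0}2\cos(k_0y)$ for $|y|\leq1$ and $m(y):=0$ otherwise. This is an even probability density which is
nonincreasing on $[0,\infty)$. Define
\begin{equation*}
  Mv:=m\star v,\qquad K:=(1-q)\sum_{n=0}^\infty q^nM^n=(1-q)(I-qM)^{-1}.
\end{equation*}
On $X$ we have $\|qM\|\leq qe^\nu\leq\sqrt q$, so the series converges and $\|K\|\leq1+\sqrt q\leq2$. Like $M$, the operator $K$
commutes with translations and with the reflection $x\mapsto-x$, and $(Kv)'=Kv'$ whenever $v,v'\in X$.

\begin{lemma}
  \label{lem:factor}
  If $z\in X\cap C^2(\RR)$, then $u:=Kz$ belongs to $C^2(\RR)$ and
  \begin{equation*}
    Lu=\alpha\,(k_0^{-2}z''+z).
  \end{equation*}
\end{lemma}

\begin{proof}
  We differentiate $Mu(x)=\frac{k_0}2\int_{x-1}^{x+1}\cos(k_0(x-y))u(y)\,dy$ twice, using $\cos k_0=0$ and $\sin k_0=1$. Since $u$
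  is continuous, this gives $Mu\in C^2(\RR)$ and
  \begin{equation}
    \label{eq:M}
    (\partial_x^2+k_0^2)Mu(x)=\tfrac12k_0^2\,\big(u(x+1)+u(x-1)\big).
  \end{equation}
  As $u-qMu=(1-q)z$, also $u\in C^2(\RR)$. By~\eqref{eq:alpha}, \eqref{eq:M} and the definition of $q$,
  \begin{align*}
    Lu&=c^2(\partial_x^2+k_0^2)u-u(\cdot+1)-u(\cdot-1)\\
      &=c^2(\partial_x^2+k_0^2)(u-qMu)=c^2(1-q)(z''+k_0^2z),
  \end{align*}
  and $c^2(1-q)=\alpha k_0^{-2}$.
\end{proof}

The solution of $k_0^{-2}z''+z=f$ with $z(0)=z'(0)=0$ is
\begin{equation*}
  Sf(x):=k_0\int_0^x\sin(k_0(x-y))f(y)\,dy.
\end{equation*}
It is odd if $f$ is odd, and
\begin{equation}
  \label{eq:S}
  |Sf(x)|+|(Sf)'(x)|\leq C\left|\int_0^x|f(y)|\,dy\right|.
\end{equation}
In particular, $\|Sf\|+\|(Sf)'\|\leq C\|f\|$ for $f\in X$. The piecewise quadratic potential corresponds to
\begin{equation*}
  z_0(x):=(S\sgn)(x)=\sgn(x)\,(1-\cos(k_0x)),\qquad u_0:=Kz_0.
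\end{equation*}
The next lemma shows that the odd function $u_0$ lies in the correct well on either side of the origin.

\begin{lemma}
  \label{lem:u0}
  There is $\delta>0$, depending only on $c_1$ and $c_2$, such that for $x\geq0$
  \begin{gather}
    2\delta\min\{x,1\}\leq u_0(x)\leq2-2\delta, \label{eq:u0bounds}\\
    |u_0(x)-1+\lambda\cos(k_0x)|\leq4e^{-2\nu x}. \label{eq:u0tail}
  \end{gather}
  Moreover, $1-q\leq\lambda\leq1-2\delta$.
\end{lemma}

\begin{proof}
  If $v$ is odd, then so is $Mv$, and
  \begin{equation*}
    Mv(x)=\int_0^\infty\big(m(x-y)-m(x+y)\big)v(y)\,dy.
  \end{equation*}
  The kernel is nonnegative for $x,y\geq0$. Since $z_0\geq0$ on $[0,\infty)$ and $|z_0|\leq2$, it follows that $0\leq M^nz_0\leq2$
  on $[0,\infty)$ for every $n$.

  We examine the term $n=1$. As $M\cos(k_0\cdot)=\frac\pi4\cos(k_0\cdot)$, we have $Mz_0(x)=1-\frac\pi4\cos(k_0x)$ for
  $x\geq1$. On $[0,1]$ the continuous function $(Mz_0)'=Mz_0'$ is positive, because $z_0'(x)=k_0\sin(k_0|x|)>0$ for
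  $0<|x|<2$. Also $Mz_0(0)=0$. Hence $\kappa\min\{x,1\}\leq Mz_0(x)\leq2-\kappa$ for $x\geq0$, with an absolute constant
  $\kappa>0$. Now $u_0$ is a convex combination of the functions $M^nz_0$ in which $Mz_0$ has weight $q(1-q)$. This
  proves~\eqref{eq:u0bounds} with $2\delta:=\kappa\min_{c\in[c_1,c_2]}q(1-q)$.

  Next, $\lambda=(1-q)/(1-\frac\pi4q)\geq1-q$, and $K$ maps $1-\cos(k_0\cdot)$ to $1-\lambda\cos(k_0\cdot)$. The function
  $v:=z_0-1+\cos(k_0\cdot)$ vanishes on $[0,\infty)$ and $|v|\leq4$. So $M^nv(x)=0$ for $n\leq x$, and
  $|Kv(x)|\leq4(1-q)\sum_{n>x}q^n\leq4q^x$, which gives~\eqref{eq:u0tail}. Letting $x\to\infty$ through multiples of $4$
  in~\eqref{eq:u0bounds} and~\eqref{eq:u0tail}, we obtain $1-\lambda\geq2\delta$.
\end{proof}

\section{The truncated problem and properties of its solution}
\label{sec:truncated}

We carry out Steps 2 and 3. Let $\eps\leq\min\{\delta,1/C_0\}$. Then $\psi'$ is odd and Lipschitz continuous, and $|\psi'|\leq2$,
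by~\eqref{eq:inside} and~\eqref{eq:outside}. For odd $v\in X$, let $F(v)$ be the odd function given by
\begin{equation*}
  F(v)(x):=\psi'\big(\max\{v(x),\,\delta\min\{x,1\}\}\big)\qquad\text{for }x\geq0.
\end{equation*}
It is continuous, since $\psi'(0)=0$, and for every such $v$
\begin{equation}
  \label{eq:F}
  |F(v)|\leq2\text{ on }\RR,\qquad|F(v)-1|\leq C_0\eps\text{ on }[\eps/\delta,\infty).
\end{equation}

\begin{proposition}
  \label{prop:fixed}
  There is an odd $z\in X\cap C^2(\RR)$ such that, with $u:=Kz$,
  \begin{equation}
    \label{eq:truncated}
    k_0^{-2}z''+z=F(u)
  \end{equation}
  and
  \begin{equation}
    \label{eq:near}
    \|z'-z_0'\|+\|u-u_0\|+\|u'-u_0'\|\leq C\eps.
  \end{equation}
\end{proposition}

\begin{proof}
  The map $z\mapsto SF(Kz)$ sends the Banach space of odd functions in $X$ into itself. It is continuous, because $S$ and $K$ are
  bounded and $\psi'$ is Lipschitz continuous. By~\eqref{eq:S} and~\eqref{eq:F}, every $v$ in its range satisfies
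  $|v(x)|+|v'(x)|\leq C|x|$. The range is thus relatively compact in $X$: the Arzel\`a-Ascoli theorem applies on bounded
  intervals, and $e^{-\nu|x|}|v(x)|\to0$ as $|x|\to\infty$, uniformly in $v$. By Schauder's theorem, a continuous map of a Banach
  space into itself with relatively compact range has a fixed point. The fixed point $z$ is of class $C^2$ and
  solves~\eqref{eq:truncated}.

  We have $z-z_0=S(F(u)-\sgn)$, and~\eqref{eq:F} gives $\int_0^x|F(u)-1|\,dy\leq3\eps/\delta+C_0\eps x$ for $x\geq0$. Hence
  $\|z-z_0\|+\|z'-z_0'\|\leq C\eps$ by~\eqref{eq:S}. Applying $K$ yields the rest of~\eqref{eq:near}.
\end{proof}

We fix these functions $z$ and $u$. Estimate~\eqref{eq:near} is of no use for very large $x$. There we rely on the following
lemma, which is the core of the proof.

\begin{lemma}
  \label{lem:reflect}
  Let $\eps$ be small. If $\tau\geq1$ and $z'(\tau)=0$, then
  \begin{equation}
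    \label{eq:reflect}
    |z'(x)+z'(y)|+|u(x)-u(y)|\leq Ce^{-\nu\min\{x,y\}}\quad\text{whenever }x+y=2\tau.
  \end{equation}
  The constant does not depend on $\tau$.
\end{lemma}

\begin{proof}
  Set
  \begin{equation*}
    d(s):=z(\tau+s)-z(\tau-s),\qquad h(s):=F(u)(\tau+s)-F(u)(\tau-s).
  \end{equation*}
  Then $d,h\in X$, and $Kd(s)=u(\tau+s)-u(\tau-s)$ by the symmetries of $K$. We have $k_0^{-2}d''+d=h$, $d(0)=0$ and
  $d'(0)=2z'(\tau)=0$. Therefore $d=Sh$.

  On $[1,\infty)$ we have $F(u)=\psi'(\max\{u,\delta\})$, and $|\psi''|\leq C_0\eps$ on $[\delta,\infty)$. Hence
  $|h(s)|\leq C_0\eps|Kd(s)|$ for $|s|\leq\tau-1$. For all other $s$ we use $|h(s)|\leq4$. Thus
  \begin{equation*}
    \|d\|+\|d'\|\leq C\|h\|\leq C\big(2C_0\eps\|d\|+4e^{-\nu(\tau-1)}\big).
  \end{equation*}
  For small $\eps$ the term containing $\|d\|$ can be absorbed on the left, and we obtain $\|d'\|+\|Kd\|\leq Ce^{-\nu\tau}$. This
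  is~\eqref{eq:reflect}, since $x=\tau+s$ and $y=\tau-s$ satisfy $\min\{x,y\}=\tau-|s|$.
\end{proof}

Define $T$ by $e^{-\nu T}=\sqrt\eps$; for small $\eps$ we have $T\geq1$. At distance $T$ from the origin, the errors
in~\eqref{eq:near} and~\eqref{eq:reflect} are both of order $\sqrt\eps$.

\begin{proposition}
  \label{prop:harmonic}
  There is a constant $C_1$ such that, for small $\eps$ and every $a\geq T$, there exists $\theta\in\RR$ with
  \begin{equation}
    \label{eq:harmonic}
    |z'(x)-k_0\sin(k_0x+\theta)|+|u(x)-1+\lambda\cos(k_0x+\theta)|\leq C_1\sqrt\eps
  \end{equation}
  for all $x\in[a,a+4]$. In particular, $z'$ has a zero in $[a,a+4]$.
\end{proposition}

\begin{proof}
  By~\eqref{eq:near} and~\eqref{eq:u0tail}, there is a constant $C_2$ such that
  \begin{equation}
    \label{eq:window}
    |z'(y)-k_0\sin(k_0y)|+|u(y)-1+\lambda\cos(k_0y)|\leq C_2\sqrt\eps\quad\text{for }y\in[T,T+12].
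  \end{equation}
  Let $C_3$ be the constant in~\eqref{eq:reflect}, put $C_1:=C_2+C_3$, and take $\eps$ so small that $C_1\sqrt\eps<k_0$. Then
  \eqref{eq:harmonic} forces $z'$ to change sign in $[a,a+4]$.

  For $a\leq T+8$ the claim follows from~\eqref{eq:window}. We proceed by induction in steps of length $2$. Let $a>T+8$, and
  suppose that the claim holds for all left endpoints in $[T,a-2]$. One of these is $b:=\frac12(a+T)+2$, so $z'$ has a zero
  $\tau\in[b,b+4]$. Then $a+T+4\leq2\tau\leq a+T+12$. Thus for $x\in[a,a+4]$ the mirror image $y:=2\tau-x$ lies in $[T,T+12]$, and
  the right-hand side of~\eqref{eq:reflect} is at most $C_3e^{-\nu T}=C_3\sqrt\eps$. Adding~\eqref{eq:reflect}
  and~\eqref{eq:window} gives~\eqref{eq:harmonic} with $\theta=-2k_0\tau$.
\end{proof}

The induction serves only to supply the zero $\tau$. Each interval is compared with $[T,T+12]$ by a single reflection, so errors
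do not accumulate.

\section{Existence of a heteroclinic connection}
\label{sec:existence}

It remains to remove the truncation and to find the wave train.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  \emph{The truncation is inactive.} On $[0,T]$, estimate~\eqref{eq:near} gives $|u-u_0|+|u'-u_0'|\leq C\sqrt\eps\leq\delta$ for
  small $\eps$. As $u(0)=u_0(0)=0$, we get $|u(x)-u_0(x)|\leq\delta\min\{x,1\}$ there, and claim~\ref{it:bounds} on $[0,T]$
  follows from~\eqref{eq:u0bounds}. On $[T,\infty)$, Proposition~\ref{prop:harmonic} and Lemma~\ref{lem:u0} give
  $|u-1|\leq\lambda+C_1\sqrt\eps\leq1-\delta$ for small $\eps$. This proves claim~\ref{it:bounds}. Consequently $F(u)=\psi'(u)$ on
  $[0,\infty)$, and on $\RR$ since both sides are odd. By~\eqref{eq:truncated} and Lemma~\ref{lem:factor}, $u$
  solves~\eqref{eq:main}.

  \emph{The period.} By Proposition~\ref{prop:harmonic}, $z'$ has zeros $\tau_n\geq T$ with $\tau_n\to\infty$. We
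  apply~\eqref{eq:harmonic} with $a=\tau_n$. At $x=\tau_n$ it shows that $|\sin(k_0\tau_n+\theta)|\leq C\sqrt\eps$, so
  $\sin(k_0x+\theta)$ has a simple zero within $C\sqrt\eps$ of $\tau_n+2$. By~\eqref{eq:harmonic} again, $z'$ changes sign at some
  $\sigma_n$ with $|\sigma_n-\tau_n-2|\leq C\sqrt\eps$. Along a subsequence, $P_n:=2(\sigma_n-\tau_n)$ converges to some $P$ with
  $|P-4|\leq C\sqrt\eps\leq1$.

  Fix $x\geq0$ and let $n$ be so large that $\tau_n\geq x$. Reflection about $\tau_n$ takes $x$ to $2\tau_n-x\geq x$, and
  reflection about $\sigma_n$ takes this point to $x+P_n\geq x$. Two applications of Lemma~\ref{lem:reflect} give
  $|u(x+P_n)-u(x)|\leq Ce^{-\nu x}$. Letting $n\to\infty$, we find
  \begin{equation}
    \label{eq:shift}
    |u(x+P)-u(x)|\leq Ce^{-\nu x}\qquad\text{for all }x\geq0.
  \end{equation}

  \emph{The wave train.} Summing~\eqref{eq:shift} along $x,x+P,x+2P,\ldots$ shows that the translates $u(\cdot+nP)$ converge
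  locally uniformly on $\RR$ to a $P$-periodic function $w$, and that
  \begin{equation*}
    |u(x)-w(x)|\leq Ce^{-\nu x}\qquad\text{for }x\geq0.
  \end{equation*}
  By claim~\ref{it:bounds}, $\delta\leq w\leq2-\delta$. The translates solve~\eqref{eq:main}, so their second derivatives converge
  locally uniformly as well. Hence $w\in C^2(\RR)$, and $w$ solves~\eqref{eq:main}. For $v:=u-w$ we have
  \begin{equation*}
    c^2v''=\Delta_Dv-\alpha v+\alpha\big(\psi'(u)-\psi'(w)\big).
  \end{equation*}
  Since $u,w\geq\delta$ on $[1,\infty)$, \eqref{eq:outside} yields $|v''(x)|\leq Ce^{-\nu x}$ for $x\geq1$. The same bound for
  $v'$ follows from $|v'(x)|\leq|v(x+1)-v(x)|+\max_{[x,x+1]}|v''|$. This proves claim~\ref{it:limit}.

  Finally, $\max w=\limsup_{x\to\infty}u(x)$ and $\min w=\liminf_{x\to\infty}u(x)$. By Proposition~\ref{prop:harmonic}, these
  numbers are within $C_1\sqrt\eps$ of $1+\lambda$ and $1-\lambda$. As $\lambda\geq1-q\geq1-e^{-2\nu}$, they are different for
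  small $\eps$, and claim~\ref{it:shape} is proved.
\end{proof}

\end{document}
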